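\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{f^\varepsilon}
\newcommand{\tfe}{\tilde f^\varepsilon}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\pp}[1]{{}^{\perp}#1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Divx}{\mathrm{div}_x}

\begin{document}

\title{A short proof of the second order approximation for collisional transport under strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a magnetically confined plasma the particles gyrate rapidly, drift slowly and collide. Bostan and Gamba showed that the linear Boltzmann equation with a magnetic field of size $1/\eps$ is approximated, up to $O(\eps^2)$, by a drift equation whose collision operator is non local in space. We give a short proof of their theorem. The theory of averaging along a flow is replaced by two commutation relations and one Lie bracket, which yield all the correctors in closed form. The first order convergence theorems are recovered as well.
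\end{abstract}

\section{Introduction}

The aim of this note is to prove by a direct computation the second order approximation theorem of Bostan and Gamba \cite[Theorem 2.3]{BG}, together with their two first order results.

Consider particles of mass $m$ and charge $q\neq0$, moving in the plane under an electric field $E(x)=-\nabla_x\phi$ and a perpendicular magnetic field of strength $B(x)/\eps>0$. With the notation $\pp v=(v_2,-v_1)$, their density solves
\begin{equation}\label{Bol}
\partial_t\fe+v\cdot\nabla_x\fe+\frac qm\Big(E+\frac{B}{\eps}\,\pp v\Big)\cdot\nabla_v\fe=Q\fe,
\qquad (t,x,v)\in\R_+\times\R^2\times\R^2 .
\end{equation}
The collision operator is
\[
Qf(v)=\frac1\tau\int_{\R^2}\sigma(|v-v'|)\{M(v)f(v')-M(v')f(v)\}\dd v',
\qquad M(v)=\frac{m}{2\pi\theta}\,e^{-m|v|^2/2\theta},
\]
where $\tau,\theta>0$ and $0\le\sigma\le S_0$. We put
\[
\cE=\frac qmE,\qquad \omega=\frac qmB,\qquad \beta=\frac1\omega,\qquad
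A=v\cdot\nabla_x+\cE\cdot\nabla_v,\qquad J=\pp v\cdot\nabla_v,
\]
so that \eqref{Bol} reads $(\partial_t+A+\eps^{-1}\omega J-Q)\fe=0$. The operator $J$ generates the rotations of $v$. We call a function \emph{radial} if it depends only on $x$ and $|v|$ (and possibly on $t$).

Expanding $\fe$ in powers of $\eps$ leads, at each order, to an equation $\omega Ju=h$. In \cite{BG} these equations are treated through a theory of averaging along general periodic flows, which builds on \cite{Bos1,Bos2}. It involves prime integrals, an angular coordinate, the dual frame, a Poincar\'e inequality and several auxiliary vector fields. The new collision operator is then found by computing the kernel of a commutator and that of its adjoint.

All of this can be avoided by introducing the field $A$ turned by a right angle,
\[
A^\perp=\pp v\cdot\nabla_x-\pp\cE\cdot\nabla_v,\qquad\text{and}\qquad D=\beta A^\perp .
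\]
One has $[J,A]=A^\perp$ and $[J,A^\perp]=-A$. These relations exhibit every right hand side $h$ as $J$ applied to an explicit function, so nothing has to be averaged or inverted. The drifts appear as the bracket $\frac12(A\beta A^\perp-A^\perp\beta A)$. The new collision operator is a sum of two products, and its skew-symmetry can be read off.

The model and the overall plan, which is to compare both solutions with a truncated Hilbert expansion in a weighted $L^2$ norm, are those of \cite{BG}. Up to sign, $D$ is the field called $\mathcal B$ there. Our commutation relations are analogues of the structure equations on the unit circle bundle of a surface, as used by Guillemin and Kazhdan \cite{GK}. The occurrence of Lie brackets in second order averaging is classical, see for instance \cite{KJ}. Without collisions, Filbet and Rodrigues \cite{FR} obtained second order estimates in three dimensions and in a Wasserstein norm. They too exploit the linearity of the gyration, but work along characteristics. For collision operators in other strong field regimes we refer to \cite{BE,BC}. No result of these papers is used in our proofs.

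Section \ref{Main} contains the statements. The commutation relations and a stability estimate are established in Section \ref{Tools}, and the theorems are proved in Section \ref{Asy}. Existence and uniqueness of the solutions, which are taken for granted in \cite{BG}, are treated in Appendix \ref{App}.

\section{The models and the main results}\label{Main}

Let $\rho_f=\int f\dd v$, $j_f=\int vf\dd v$, and let $F=Me^{-q\phi/\theta}$ be the equilibrium. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_F=L^2(\mathrm{d}v\,\mathrm{d}x/F)$. Given a locally bounded function $\lambda(x)\ge1$, we use the weighted Sobolev spaces
\[
X^k_n=\big\{f:\ \lambda(x)^n(1+|v|)^n\,\partial^\alpha_{x,v}f\in L^2_F\ \text{ for }|\alpha|\le k\big\}.
\]
By truncation and mollification, $C^\infty_c(\R^4)$ is dense in each of them.

Both equations of this paper have the form $\partial_tf+Zf=Qf$, with $Z$ skew-symmetric for $(\cdot,\cdot)$. A \emph{weak solution} is a weakly continuous map $f:\R_+\to L^2_F$ such that
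\begin{equation}\label{Weak}
(f(t),\varphi)=(f(0),\varphi)+\int_0^t(f,Z\varphi+Q\varphi)\dd t',\qquad\varphi\in C_c^\infty(\R^4).
\end{equation}
As in \cite{BG}, we work with solutions that satisfy the entropy inequality
\begin{equation}\label{Ent}
\|f(t)\|^2\le\|f(0)\|^2+2\int_0^t(Qf,f)\dd t',\qquad t\ge0,
\end{equation}
and the word \emph{solution} will include \eqref{Ent}. Such solutions always exist. When the fields are bounded together with their derivatives and $\inf B>0$, there is no other weak solution (Proposition \ref{WP}).

The first two theorems concern the leading order. We denote by $Pf$ the mean of $f$ over the rotations of $v$.

\begin{thm}\label{ThWeak}
Let $E$ and $B>0$ be locally bounded, and let $\fe$ solve \eqref{Bol} with $\fe(0)=\fin\in L^2_F$. Then $\fe$ converges to $e^{tQ}P\fin$ weakly $\star$ in $L^\infty(\R_+;L^2_F)$ as $\eps\searrow0$.
\end{thm}

\begin{thm}\label{ThStrong}
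Assume in addition that $E,B\in W^{1,\infty}$, $\inf B>0$, that $\fin$ is radial and that $(1+|v|^2)|\nabla^2_{x,v}\fin|\in L^2_F$. Then for any $T>0$ there is $C_T$ such that
\[
\|\fe(t)-e^{tQ}\fin\|\le C_T\,\eps,\qquad t\in[0,T],\ \eps>0 .
\]
\end{thm}

For a constant cross section $\sigma=s$, put $\nu=s/\tau$. The second order model is
\begin{equation}\label{Mod}
\partial_t\tfe+\eps W\tfe=Q\tfe+\eps Q^1\tfe,\qquad \tfe(0)=\fin+\eps D\fin,
\end{equation}
where
\begin{align}
W&=\Big(\beta\,\pp\cE+\frac{|v|^2}{2}\,\pp\nabla\beta\Big)\cdot\nabla_x-\frac12(\pp\cE\cdot\nabla\beta)\,v\cdot\nabla_v,\label{DefW}\\
Q^1f&=\nu M\Big[\beta\rho_F\,\pp v\cdot\nabla_x\Big(\frac{\rho_f}{\rho_F}\Big)+\Divx(\beta\,\pp j_f)\Big].\label{DefQ1}
\end{align}
Since $\beta\cE=E/B$, $\nabla\beta=-\beta\nabla B/B$ and $\pp v\cdot\nabla_x=-v\cdot\pp\nabla_x$, this is exactly the problem in \cite[Theorem 2.3]{BG}. The main result is the following.

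\begin{thm}\label{ThMain}
Let $\sigma$ be constant, $E\in C^2$, $0<B\in C^3$, and take
\[
\lambda=\Big(1+B+\sum_{|\alpha|\le2}|\partial^\alpha E|+\sum_{|\alpha|\le3}|\partial^\alpha(1/B)|\Big)^2 .
\]
Let $\fin\in X^3_4$ be radial. Let $\fe$ solve \eqref{Bol} with $\fe(0)=\fe_{\mathrm{in}}\in L^2_F$, and let $\tfe$ solve \eqref{Mod}. Then for any $T>0$ there is $C_T$ such that, for all $\eps>0$,
\[
\sup_{0\le t\le T}\|\fe(t)-\tfe(t)\|\le\|\fe_{\mathrm{in}}-\fin-\eps D\fin\|+C_T\,\eps^2\|\fin\|_{X^3_4}.
\]
In particular, if $\fe_{\mathrm{in}}=\fin+\eps D\fin+O(\eps^2)$, then $\fe=\tfe+O(\eps^2)$.
\end{thm}

\begin{remark}
The statement in \cite{BG} leaves the smoothness of the data unspecified. Its proof is carried out in the same norm, and needs a remainder containing three derivatives of $\fin$ to lie in $L^2_F$. The assumption $\fin\in X^3_4$ makes this requirement explicit. When $\lambda$ is bounded it reads $(1+|v|)^4\partial^\alpha\fin\in L^2_F$ for $|\alpha|\le3$. Unbounded fields are allowed too. The integrability of $e^{-q\phi/\theta}$ is never used, and Theorem \ref{ThStrong} needs no regularity of $\sigma$.
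\end{remark}

\section{Commutation relations and stability}\label{Tools}

Operators act on everything to their right; for instance $A\beta Ag=A(\beta Ag)$.

\subsection{Rotations and first order differential operators}

The fields $A$, $A^\perp$ and $\omega J$ are divergence free and annihilate $F$, so they are skew-symmetric in $L^2_F$. We have $Jv=\pp v$, $J\,\pp v=-v$, and $[J,e\cdot\nabla_v]=-\pp e\cdot\nabla_v$ for any vector $e=e(x)$. Therefore
\begin{equation}\label{Com}
[J,A]=A^\perp,\qquad[J,A^\perp]=-A .
\end{equation}
In particular
\begin{equation}\label{Rad}
J\beta Ag=Dg,\qquad \omega JDg=-Ag\qquad\text{for radial }g .
\end{equation}
The next proposition is the only place where the drifts are computed.

\begin{pro}\label{Drift}
Let $E\in C^2$ and $0<B\in C^3$. For any radial $g\in H^3_{\mathrm{loc}}$,
\begin{equation}\label{Key}
ADg=Wg+\tfrac12\,J(A\beta Ag).
\end{equation}
Moreover $W$ is skew-symmetric in $L^2_F$ and preserves radial functions.
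\end{pro}

\begin{proof}
Identity \eqref{Key} is the half sum of
\begin{align}
A\beta A^\perp g+A^\perp\beta Ag&=J(A\beta Ag),\label{Sum}\\
A\beta A^\perp g-A^\perp\beta Ag&=2Wg.\label{Dif}
\end{align}
The first equality follows from $[J,A]=A^\perp$ and $Jg=0$. The left hand side of the second is a first order operator applied to $g$, namely
\[
\beta[A,A^\perp]+(v\cdot\nabla\beta)A^\perp-(\pp v\cdot\nabla\beta)A=a\cdot\nabla_x-b\cdot\nabla_v,
\]
where, with $H$ the Jacobian matrix of $\cE$,
\begin{align*}
a&=2\beta\,\pp\cE+(v\cdot\nabla\beta)\,\pp v-(\pp v\cdot\nabla\beta)\,v,\\
b&=\beta\big(\pp(Hv)+H\,\pp v\big)+(v\cdot\nabla\beta)\,\pp\cE+(\pp v\cdot\nabla\beta)\,\cE .
\end{align*}
Decomposing $\nabla\beta$ along $v$ and $\pp v$ gives
\[
a=2\beta\,\pp\cE+|v|^2\,\pp\nabla\beta,\qquad b\cdot v=|v|^2\;\pp\cE\cdot\nabla\beta .
\]
Here the terms containing $H$ cancel in $b\cdot v$ because $H$ is symmetric. As $\nabla_vg$ is parallel to $v$, this proves \eqref{Dif}.

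The divergence of $W$ is $\pp\cE\cdot\nabla\beta-\pp\cE\cdot\nabla\beta=0$, and $WF=0$ by \eqref{Dif}. Hence $W$ is skew-symmetric. Finally, \eqref{DefW} shows that $W$ commutes with the rotations of $v$.
\end{proof}

\subsection{Rotations and the collision operator}

\begin{lemma}\label{Coll}
The operator $Q$ is bounded on every $X^k_n$ and commutes with the rotations of $v$. On $L^2_F$ it is symmetric and non positive.
\end{lemma}

\begin{proof}
Write $\tau Qf=M\,(\sigma*f)-(\sigma*M)\,f$, where $\sigma*$ is the convolution in $v$ with $\sigma(|\cdot|)$. This formula shows the commutation with rotations. We have $\partial^\alpha(\sigma*f)=\sigma*\partial^\alpha f$ and, by the Cauchy--Schwarz inequality, $|\sigma*h|^2\le S_0^2\int h^2/M\dd v$. The derivatives of $M$ are polynomial multiples of $M$, and those of $\sigma*M$ are bounded. The bound on $X^k_n$ follows by Leibniz' rule. Finally, with $u=f/F$, $z=h/F$ and primes denoting values at $v'$,
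\[
(Qf,h)=-\frac1{2\tau}\iiint\sigma(|v-v'|)\,\rho_FMM'\,(u-u')(z-z')\dd v'\dd v\dd x.\qedhere
\]
\end{proof}

Thus $e^{tQ}$ is defined on each $X^k_n$ by the exponential series, and it preserves radial functions. Since $Q$ commutes with $J$, \eqref{Rad} gives
\begin{equation}\label{ComQ}
[D,Q]g=J\,[\beta A,Q]g\qquad\text{for radial }g .
\end{equation}

\begin{lemma}\label{LemQ1}
For constant $\sigma$, the operator $Q^1$ is skew-symmetric in $L^2_F$, and $Q^1g=[D,Q]g$ for radial $g$.
\end{lemma}

\begin{proof}
Here $Q=\nu(\Pi-1)$, where $\Pi f=M\rho_f=F\rho_f/\rho_F$ is symmetric in $L^2_F$. We have $A^\perp F=0$ and $\int A^\perp h\dd v=\Divx\,\pp j_h$, so \eqref{DefQ1} says that
\begin{equation}\label{Q1op}
Q^1=\nu\,(\beta A^\perp\Pi+\Pi A^\perp\beta).
\end{equation}
This operator is skew-symmetric because $A^\perp$ is. If $g$ is radial, then $A^\perp\beta g$ and $Dg$ are odd in $v$, and $\Pi$ annihilates both. Hence $Q^1g=\nu D\Pi g=[D,Q]g$.
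\end{proof}

\subsection{A stability estimate}

The following is the usual weak-strong comparison argument.

\begin{lemma}\label{Stab}
Let $Z:X^1_n\to L^2_F$ be bounded and skew-symmetric, and let $f$ satisfy \eqref{Weak}, \eqref{Ent}. For $p\in C^1([0,T];X^1_n)$ put $S=(\partial_t+Z-Q)p$. Then
\[
\|f(t)-p(t)\|\le\|f(0)-p(0)\|+\int_0^t\|S\|\dd t',\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
By density, \eqref{Weak} holds for all $\varphi\in X^1_n$. Hence
\[
\frac{\mathrm d}{\mathrm dt}(f,p)=(f,S+2Qp),\qquad \frac{\mathrm d}{\mathrm dt}\|p\|^2=2(p,S+Qp).
\]
Combining these with \eqref{Ent}, we find that $r=f-p$ satisfies
\[
\|r(t)\|^2\le\|r(0)\|^2+2\int_0^t\{(Qr,r)-(S,r)\}\dd t'\le\|r(0)\|^2+2\int_0^t\|S\|\,\|r\|\dd t'.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\section{The asymptotic models}\label{Asy}

We denote the operators in \eqref{Bol} and \eqref{Mod} by
\[
L=\partial_t+A+\eps^{-1}\omega J-Q,\qquad \tilde L=\partial_t+\eps(W-Q^1)-Q .
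\]

\subsection{First order}

\begin{proof}[Proof of Theorem \ref{ThWeak}]
We argue as in \cite{BG}. By \eqref{Ent} the family $(\fe)$ is bounded in $L^\infty(\R_+;L^2_F)$. Let $f$ be a weak $\star$ limit point. Multiplying \eqref{Weak} by $\eps$ and passing to the limit gives $\omega Jf=0$, so $f$ is radial. If $\varphi$ is radial, then $J\varphi=0$, and $A\varphi$ is odd in $v$ and thus orthogonal to $f$. For such $\varphi$, \eqref{Weak} yields in the limit
\[
\Big(f(t)-P\fin-\int_0^tQf\dd t',\ \varphi\Big)=0\qquad\text{for a.e. }t .
\]
The first argument is radial, so it vanishes. Therefore $f=e^{tQ}P\fin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThStrong}]
Take $\lambda=1$. We first check that $\fin\in X^2_2$. Let $h$ be $\fin$ or one of its first derivatives. For a.e.\ $x$ we have $h(x,\cdot)\in H^1(\R^2)$, so in polar velocity coordinates $h(r,\alpha)=-\int_0^\infty\partial_rh(r+\ell,\alpha)\dd\ell$. The weight $w(r)=r(1+r^2)^2/M(r)$ satisfies $w(r)\le e^{-m\ell^2/2\theta}w(r+\ell)$. Minkowski's inequality then gives $\|(1+|v|^2)h\|\le C\|(1+|v|^2)\nabla_vh\|$. We apply this to the first derivatives, and then to $\fin$.

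Now let $g_0=e^{tQ}\fin\in C^1([0,T];X^2_2)$, so that $Dg_0\in C^1([0,T];X^1_1)$. By \eqref{Rad},
\[
L(g_0+\eps Dg_0)=\eps\,(\partial_t+A-Q)Dg_0 .
\]
The result follows from Lemma \ref{Stab} with $n=1$.
\end{proof}

\subsection{Second order}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Define the radial functions
\[
g_0(t)=e^{tQ}\fin,\qquad g_1(t)=-\int_0^te^{(t-t')Q}\,Wg_0(t')\dd t',
\]
and set
\[
p_1=g_1+Dg_0,\qquad p_2=Dg_1-\tfrac12(\beta A)^2g_0-\beta\,[\beta A,Q]g_0,\qquad p=g_0+\eps p_1 .
\]
Then $p(0)=\tfe(0)$, and
\begin{equation}\label{Base}
(\partial_t-Q)p=\eps\,\big([D,Q]g_0-Wg_0\big).
\end{equation}

\emph{Regularity.} By the choice of $\lambda$, for $k\le2$ the operators $A$, $\beta A$, $D$ and the multiplication by $\beta$ are bounded from $X^{k+1}_{n+1}$ to $X^k_n$, and $W$ is bounded from $X^{k+1}_{n+2}$ to $X^k_n$. The operators $\omega J$ and $Q^1$ (see \eqref{Q1op}) are bounded from $X^1_1$ to $L^2_F$. Together with Lemma \ref{Coll}, this shows that
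\begin{equation}\label{Reg}
g_0\in C^1([0,T];X^3_4),\qquad g_1,\,p_1\in C^1([0,T];X^2_2),\qquad p_2\in C^1([0,T];X^1_1).
\end{equation}
These functions do not depend on $\eps$, and their norms are at most $C_T\|\fin\|_{X^3_4}$.

\emph{The second order model.} Since $Q^1g_0=[D,Q]g_0$, equation \eqref{Base} gives
\begin{equation}\label{Res1}
\tilde Lp=\eps^2\,(W-Q^1)p_1 .
\end{equation}

\emph{The Boltzmann equation.} By \eqref{Rad} we have $\eps^{-1}\omega Jp=-Ag_0$. Using \eqref{Base}, and then \eqref{Rad}, \eqref{Key}, \eqref{ComQ} for the three terms in turn, we obtain
\begin{align*}
Lp&=\eps\,\big\{Ag_1+(ADg_0-Wg_0)+[D,Q]g_0\big\}\\
&=\eps\,J\big\{-A^\perp g_1+\tfrac12A\beta Ag_0+[\beta A,Q]g_0\big\}=-\eps\,\omega Jp_2 .
\end{align*}
Consequently
\begin{equation}\label{Res2}
L(p+\eps^2p_2)=\eps^2\,(\partial_t+A-Q)p_2 .
\end{equation}

\emph{Conclusion.} By \eqref{Reg}, the right hand sides of \eqref{Res1} and \eqref{Res2}, as well as $\eps^2p_2$, are bounded in $L^2_F$ by $C_T\eps^2\|\fin\|_{X^3_4}$. We apply Lemma \ref{Stab} to $\tfe$ and $p$ with $n=2$, and to $\fe$ and $p+\eps^2p_2$ with $n=1$. On $[0,T]$ this gives
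\[
\|\tfe-p\|\le C_T\eps^2\|\fin\|_{X^3_4},\qquad
\|\fe-p\|\le\|\fe_{\mathrm{in}}-p(0)\|+C_T\eps^2\|\fin\|_{X^3_4}.
\]
The theorem follows by the triangle inequality.
\end{proof}

\begin{remark}
We used only three properties of $Q^1$: it is bounded from $X^1_1$ to $L^2_F$, it is skew-symmetric, and it equals $[D,Q]$ on radial functions. For an arbitrary bounded $\sigma\ge0$ they hold for
\[
Q^1=[D,Q]P-P[A^\perp\beta,Q].
\]
Indeed, $P[A^\perp\beta,Q]$ is the adjoint of $[D,Q]P$, and it vanishes on radial functions by parity. This is the extension of $[D,Q]$ constructed in \cite[Corollary 4.1]{BG}. Theorem \ref{ThMain} therefore holds for that operator too, with the same proof.
\end{remark}

\appendix
\section{Existence and uniqueness of the solutions}\label{App}

Nothing in this appendix was used in the proofs above. Here $\eps$ is fixed.

\begin{pro}\label{WP}
\begin{enumerate}
\item In the setting of each theorem, any initial datum in $L^2_F$ gives rise to a weak solution satisfying \eqref{Ent}.
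\item The weak solution of \eqref{Bol} is unique if $E,B$ are locally Lipschitz and the characteristics are defined for all times, in particular if $E,B\in W^{1,\infty}$.
\item In the setting of Theorem \ref{ThMain}, the weak solution of \eqref{Mod} is unique if $E\in W^{1,\infty}$, $B\in W^{2,\infty}$ and $\inf B>0$.
\end{enumerate}
\end{pro}

\begin{proof}
1. The operator $Z$ is bounded from $X^1_2$ to $L^2_F$ (for Theorem \ref{ThWeak} take $\lambda=1+|E|+B$). Choose increasing finite dimensional subspaces $V_k\subset C_c^\infty$ whose union is dense in $X^1_2$. Let $f_k(t)\in V_k$ solve \eqref{Weak} for $\varphi\in V_k$, starting from the orthogonal projection of the datum. Then $f_k$ satisfies \eqref{Ent} with equality. For $\varphi\in\bigcup V_k$ the functions $(f_k(t),\varphi)$ are uniformly Lipschitz for large $k$, so a subsequence of $f_k(t)$ converges weakly for every $t$. The limit satisfies \eqref{Weak}. It satisfies \eqref{Ent} by lower semicontinuity, since $Q\le0$.

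2. Let $r$ be a weak solution with $r(0)=0$. The characteristic flow preserves $F$ and the Lebesgue measure, so Duhamel's formula gives $\|r(t)\|\le\int_0^t\|Qr\|\dd t'$. Hence $r=0$.

3. We use a truncation argument in the spirit of Yudovich \cite{Yud}. Let $r$ be a weak solution with $r(0)=0$. Then $\psi=e^{\nu t}r/\sqrt F$ is bounded in $L^2(\R^4)$ on bounded time intervals. By \eqref{Q1op},
\[
\partial_t\psi+\eps W\psi=N\psi,\qquad N=\nu\Pi_0+\eps\nu(\beta A^\perp\Pi_0+\Pi_0A^\perp\beta),\qquad \Pi_0\psi=\sqrt M\int\sqrt M\,\psi\dd v .
\]
We can write $N=N_0+\partial_{x_1}N_1+\partial_{x_2}N_2$, where the $N_j$ are integral operators in $v$. Their kernels are $\sqrt{M(v)M(v')}$ times polynomials in $(v,v')$ with coefficients in $W^{1,\infty}(\R^2_x)$.

By \eqref{DefW}, $W(\beta|v|^2)=0$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $\chi_R=\chi(|\beta||v|^2/R)$, so that $W\chi_R=0$. Then $\psi_R=\chi_R\psi$ solves
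\[
\partial_t\psi_R=Y\psi_R+[\chi_R,N]\psi,\qquad Y=N-\eps\chi_{2R}W .
\]
Below, $C$ and $c>0$ are independent of $R$ and $\psi$. We have $[\chi_R,N]=N(1-\chi_R)-(1-\chi_R)N$, the function $1-\chi_R$ is supported where $|v|^2\ge R/\|\beta\|_{L^\infty}$, and $|\nabla_x\chi_R|\le C$. The Gaussian decay of the kernels therefore gives
\[
\|[\chi_R,N]\psi\|_{H^{-1}}\le Ce^{-cR}\|\psi\|_{L^2}.
\]
The field $\chi_{2R}W$ is divergence free, with $W^{1,\infty}$ norm at most $CR$. Hence $Y-\nu\Pi_0$ is skew-symmetric in $L^2$, and the commutators of $Y^*$ with $\partial_{x_i}$, $\partial_{v_i}$ have norm at most $CR$ from $H^1$ to $L^2$. It follows that $(\varphi,Y^*\varphi)_{H^1}\le CR\|\varphi\|_{H^1}^2$ for all $\varphi\in H^2$.

Take $\varphi=(1-\Delta_{x,v})^{-1}\psi_R\in H^2$ and $y=\|\psi_R\|_{H^{-1}}^2=\|\varphi\|_{H^1}^2$. Since $\partial_t\psi_R$ is bounded in $H^{-1}$ on bounded time intervals, $y$ is locally Lipschitz and
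\[
y'=2(\varphi,Y^*\varphi)_{H^1}+2\langle[\chi_R,N]\psi,\varphi\rangle\le CR\,y+e^{-2cR}\|\psi\|_{L^2}^2 .
\]
Thus $y(t)\le e^{(Ct-2c)R}\int_0^t\|\psi\|_{L^2}^2\dd t'$. Letting $R\to\infty$ gives $\psi=0$ on $[0,c/C]$, and we repeat the argument on successive intervals of that length.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BE} N. Ben Abdallah, R. El Hajj, Diffusion and guiding center approximation for particle transport in strong magnetic fields, arXiv:1005.2890.

\bibitem{Bos1} M. Bostan, Transport equations with disparate advection fields. Application to the gyrokinetic models in plasma physics, J. Differential Equations 249 (2010), 1620--1663.

\bibitem{Bos2} M. Bostan, Gyrokinetic Vlasov equation in three dimensional setting. Second order approximation, Multiscale Model. Simul. 8 (2010), 1923--1957.

\bibitem{BC} M. Bostan, C. Caldini, Finite Larmor radius approximation for the Fokker--Planck--Landau equation, arXiv:1207.0940.

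\bibitem{BG} M. Bostan, I. M. Gamba, Impact of strong magnetic fields on collision mechanism for transport of charged particles, J. Stat. Phys. 148 (2012), 856--895. The numbering used here is that of arXiv:1205.2327.

\bibitem{FR} F. Filbet, L. M. Rodrigues, Asymptotics of the three dimensional Vlasov equation in the large magnetic field limit, J. \'Ec. polytech. Math. 7 (2020), 1009--1067; arXiv:1811.09087.

\bibitem{GK} V. Guillemin, D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980), 301--312.

\bibitem{KJ} J. Kurzweil, J. Jarn\'{\i}k, Limit processes in ordinary differential equations, Z. Angew. Math. Phys. 38 (1987), 241--256.

\bibitem{Yud} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
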